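\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathscr X}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Par}{\mathcal P}
\newcommand{\U}{\mathcal U}
\newcommand{\ii}{{\rm i}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\title{On Global Time-Periodic Bifurcation of a Freely Falling Sphere\\ in a Navier--Stokes Liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
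For a sphere falling or rising freely in an unbounded Navier--Stokes liquid, we prove that an isolated net passage of eigenvalues across the imaginary axis, at a nondegenerate steady fall, generates a global continuum of time-periodic motions. The eigenvalues may be multiple, resonant, and cross at zero speed, and the direction of fall is left free. The continuum starts with strong solutions and is continued in a Leray class, so that it cannot end by blow-up: it reaches arbitrarily large Galilei numbers or periods, or meets another critical point. We also show that, for all but countably many densities of the sphere, nondegeneracy and isolation hold automatically at every density-dependent critical point of the principal branch of vertical falls. There, a change of stability alone implies global bifurcation.
\end{abstract}

\noindent{\bf Keywords.} Falling Sphere; Navier--Stokes Equations; Global Hopf Bifurcation; Weak Solutions.

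\medskip
\noindent{\bf AMS Subject Classification.} 35Q30, 35B32, 35B10, 74F10, 76D05.

\section*{Introduction}

A homogeneous sphere released in a viscous liquid is governed by two parameters, the Galilei number $\lambda$ and the ratio $\varrho$ of its density to that of the liquid. Computations show that, as $\lambda$ grows, the steady vertical fall is replaced by a steady oblique one with a vertical plane of symmetry, and later by oscillatory regimes whose nature depends on $\varrho$ \cite{JDB}. The analysis of these transitions is obstructed by the unboundedness of the flow region, because of which the essential spectrum of the linearization reaches the origin.

Galdi overcame this obstruction by treating the mean and the oscillatory part of the flow in different spaces \cite{GaBif,GaArma}. In \cite[Theorem 7.1]{G} he applied the method to the falling sphere and obtained a local branch of periodic motions under three assumptions:
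\begin{itemize}
\item[$(\mathcal H1)$] the steady linearization is injective;
\item[$(\mathcal H2)$] there is a simple, non-resonant imaginary eigenvalue;
\item[$(\mathcal H3)$] this eigenvalue crosses the axis at non-zero speed.
\end{itemize}
In addition, the mean velocity of the sphere is required to keep a fixed direction, a constraint that overdetermines the problem when the fall is oblique (Remark \ref{rem:index}). A local theorem under analogous assumptions was later proved for a spring-mounted body by Bonheure, Galdi and Gazzola \cite{BGG}.

For ordinary differential equations, Alexander and Yorke \cite{AY}, Ize \cite{Ize}, and Chow and Mallet-Paret \cite{CM} replaced $(\mathcal H2)$ and $(\mathcal H3)$ by a count of crossing eigenvalues, and obtained global branches. Extensions to symmetric and parabolic problems are given in \cite{Fie,IV,BKMR}. They rest on compactness properties that are lacking here. They also allow the branch to end by blow-up of a strong norm at finite values of the parameter and the period, which no known estimate excludes for the three-dimensional Navier--Stokes equations.

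The purpose of this article is to improve the criterion of \cite{G} in both its hypotheses and its conclusion. We prove two main results.

The first is Theorem \ref{thm:main}. It replaces $(\mathcal H2)$ and $(\mathcal H3)$ by a non-zero net crossing at an isolated critical point, leaves the direction of fall free, and yields a \emph{global} continuum \emph{with no blow-up alternative}. To prove it, we carry out the topological argument on Galerkin approximations, where the energy balance supplies all the needed bounds. The main point is to control the limit near steady falls. Since these obey the energy \emph{equality}, approximate periodic solutions that approach one of them weakly must do so strongly. This forces uniform regularity and allows us to linearize.

The second is Theorem \ref{thm:density}, which also removes $(\mathcal H1)$ and the isolation of the critical point. It uses a feature of free fall: the steady solutions do not depend on $\varrho$, but their spectrum does. Consider a curve of steady falls with countably many degenerate members. We show that the vertical falls issuing from $\lambda=0$ can always be continued to $\lambda=\infty$ along such a curve. If $\varrho$ avoids a countable set, every oscillatory change of stability on the curve that depends on the density gives rise to a global continuum. For the remaining values of $\varrho$, bifurcation still occurs with respect to the pair $(\lambda,\varrho)$.

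As in \cite{G}, we do not prove that a change of stability takes place. We also do not know whether, in general, the solutions far from the bifurcation point are strong.

The paper is organized as follows. Section 1 contains the equations, Section 2 a degree identity in finite dimensions, and Section 3 the functional setting. Steady falls are studied in Section 4, their spectrum in Section 5, and limits of approximate periodic solutions in Section 6. The two main theorems are proved in Sections 7 and 8. In Section 9 we deduce the bifurcation of spiral, zigzag and oblique oscillating paths.

\section{Formulation of the Problem}

Let $B$ be the unit ball and $\Omega=\R^3\setminus\overline B$. Let $e_1$ be the direction of the resultant of weight and buoyancy; vectors orthogonal to $e_1$ are called horizontal. We treat $\lambda$ and $\varrho>0$ as independent parameters. In a frame translating with the center of the sphere, and in the variable $s=\zeta t\in\T:=\R/2\pi\mathbb Z$, a motion of period $2\pi/\zeta$ solves
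\begin{equation}\label{eq:NS}
\begin{gathered}
\zeta\partial_su+(u-\tau)\cdot\nabla u=\Delta u-\nabla{\sf p},\qquad \Div u=0\quad\text{in }\Omega\times\T,\\
u=\tau+\omega\times x\ \text{ on }\partial\Omega\times\T,\qquad u\to0\ \text{ as }|x|\to\infty,\\
\tfrac{4\pi}{3}\varrho\,\zeta\dot\tau+\int_{\partial\Omega}{\sf T}n=\lambda^2e_1,\qquad
\tfrac{8\pi}{15}\varrho\,\zeta\dot\omega+\int_{\partial\Omega}x\times{\sf T}n=0 .
\end{gathered}
\end{equation}
Here ${\sf T}=\nabla u+(\nabla u)^\top-{\sf p}I$, and $n$ points out of $\Omega$. This is system (1.1) of \cite{G}, with velocities and pressure multiplied by $\lambda$. As in \cite{AY}, periods need not be minimal.

The group $O(3)$ acts on fields by $(g\cdot u)(x)=g\,u(g^{-1}x)$, and \eqref{eq:NS} is invariant under the subgroup $O(2)$ that fixes $e_1$. A \emph{symmetry class} is given by a closed subgroup $K\subset O(2)$ and a continuous homomorphism $\theta:K\to\T$. It consists of the fields such that
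\begin{equation}\label{eq:class}
g\cdot u(s)=u(s+\theta(g)),\qquad g\in K .
\end{equation}
We fix one class; the choice $K=\{I\}$ is allowed. Until Section 8, $\varrho$ is fixed as well.

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$ and $\partial_e=e\cdot\nabla$. The mean of $u$ over $\T$ is $\overline u$, and its Fourier series is $\sum u_ke^{\ii ks}$. A superscript $K$ denotes the subspace of $K$-invariant elements. ``Countable'' includes finite, and $\deg$ is the Brouwer degree at the value $0$.

\section{A Finite-Dimensional Bifurcation Theorem}

The result of this section is a form of the sum formulas in \cite{CM,IV} that does not require the equilibria to be nondegenerate. We include a proof.

Let $P\subset\R^{d+2}$ be open. Let $W=W_1\oplus\dots\oplus W_N$ be a finite-dimensional complex space, with $\alpha\in\T$ acting on $W_k$ as $e^{\ii k\alpha}$. Let $f_0:P\times W\to\R^d$ be smooth and invariant, and $f:P\times W\to W$ smooth and equivariant. Then $f(x,0)=0$, and $L(x):=D_wf(x,0)$ is a direct sum of complex linear maps $L_k(x)$ of $W_k$. Set $F=f_0(\cdot,0)$ and
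\[
\Sigma=\{(x,w):w\ne0,\ f_0=0,\ f=0\}\cup\{(x,0):F(x)=0,\ \det L(x)=0\}.
\]
Dividing $f$ by $|w|$, we see that $\Sigma$ is closed in $P\times W$.

\begin{theorem}\label{thm:finite}
Let $\Sigma_0$ be a compact, relatively open subset of $\Sigma$. Let $U$ be open and bounded, with $\overline U\subset P$ and
\[
\Sigma\cap(\overline U\times\{0\})=\Sigma_0\cap(P\times\{0\})\subset U\times\{0\}.
\]
Then $\delta_k:=\deg((F,\det L_k),U)=0$ for $k=1,\dots,N$.
\end{theorem}

\begin{proof}
We may suppose $W\neq\{0\}$. Choose coordinates in $W\simeq\mathbb C^m$ with weights $k_1,\dots,k_m$, and put $\pi(y)=(y_1^{k_1},\dots,y_m^{k_m})$ for $y\in S^{2m-1}$. The map
\[
(x,r,y)\mapsto\big(f_0(x,r\pi(y)),\,r^{-1}f(x,r\pi(y))\big)
\]
extends continuously to $r=0$, with value $(F(x),L(x)\pi(y))$. By equivariance it is a section of an oriented bundle of rank $d+2m$ over $P\times[0,\infty)\times\mathbb{CP}^{m-1}$, an oriented manifold of dimension $d+2m+1$.

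The map $(x,r,y)\mapsto(x,r\pi(y))$ is proper and sends the zeros of the section into $\Sigma$. The set $\Sigma_0$ is invariant, being open and closed in $\Sigma$. Hence the zeros lying over $\Sigma_0$ form a compact, relatively open part of the zero set. By cobordism invariance of the intersection number \cite[Chapter 5]{Hi}, their algebraic number on the boundary $r=0$ vanishes. In other words, $(F,L\pi)$ has algebraically no zeros in $U\times\mathbb{CP}^{m-1}$.

We compute the same number directly. Add small generic constants to $F$ and to the matrices $L_k$. By Sard's theorem, we may then assume that $F^{-1}(0)$ is a surface, on which $L$ is singular at finitely many points of $U$, and that at each of them exactly one $\det L_k$ vanishes, with a regular zero. Near such a point, $L$ is diagonal up to invertible left and right factors, with one entry $\det L_k$, in a position $i$ with $k_i=k$, and all other entries $1$. Since $GL_m(\mathbb C)$ is connected, the factors can be deformed to the identity. There remains a single zero, at which $y_j=0$ for $j\ne i$. Its index is that of $(F,\det L_k)$ multiplied by $\prod_{j\ne i}k_j$. Summing, we get $\sum_k\delta_k/k=0$.

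The argument also applies to the subspace $\bigoplus_{l|k}W_k$, which is fixed by $2\pi/l\in\T$ and therefore preserved by $f$. Thus $\sum_{l|k}\delta_k/k=0$ for each $l$, and descending induction on $l$ concludes the proof.
\end{proof}

\section{Function Spaces and Classes of Solutions}

Define
\[
\V=\{u\in L^6(\R^3):\nabla u\in L^2,\ \Div u=0,\ u=\tau_u+\omega_u\times x\text{ in }B\},\qquad \W=\V\cap L^2,
\]
with the norms $\|\nabla u\|_2$ and $\|u\|_{W^{1,2}}$, respectively. Their smooth, compactly supported elements are dense in both spaces, and $\|u\|_6+|\tau_u|+|\omega_u|\le c\|\nabla u\|_2$. The norm of $\V'$ is denoted by $\|\cdot\|_{-1}$. We set
\begin{gather*}
(u,\varphi)_\varrho=\int_\Omega u\cdot\varphi+\varrho\int_Bu\cdot\varphi,\qquad |u|_\varrho^2=(u,u)_\varrho,\qquad a(u,\varphi)=\int_{\R^3}\nabla u:\nabla\varphi,\\
b(u,w,\varphi)=\int_\Omega\big((u-\tau_u)\cdot\nabla w\big)\cdot\varphi,\qquad
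\ell_v(w,\varphi)=a(w,\varphi)+b(v,w,\varphi)+b(w,v,\varphi).
\end{gather*}
For complex fields, all forms are taken antilinear in the last argument. They are $O(3)$-invariant. For $u,w\in\V$ and $\varphi\in\W$,
\begin{equation}\label{eq:b}
|b(u,w,\varphi)|\le c\|\nabla u\|_2\|\nabla w\|_2(\|\varphi\|_2+\|\varphi\|_3),\qquad
\|\varphi\|_3\le c\|\varphi\|_2^{1/2}\|\nabla\varphi\|_2^{1/2}.
\end{equation}
Since $(u-\tau_u)\cdot n=0$ on $\partial\Omega$, we also have $\operatorname{Re}b(u,\varphi,\varphi)=0$ for real $u$.

\begin{definition}
A pair $(\lambda,v)\in\R\times\V$ is a \emph{steady fall}, or simply a \emph{fall}, if $\|\nabla v\|_2^2\le\lambda^2e_1\cdot\tau_v$ and
\begin{equation}\label{eq:steady}
a(v,\varphi)+b(v,v,\varphi)=\lambda^2e_1\cdot\tau_\varphi\qquad\text{for all }\varphi\in\W.
\end{equation}
\end{definition}

This notion does not involve $\varrho$. The following facts are known; see \cite[Lemmas 3.4 and 4.1]{G} and \cite[Theorem X.6.4]{Gab}.

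\begin{lemma}\label{lem:known}
{\rm(a)} For a unit vector $e$, the space $\X_e=\{z\in\V:\partial_ez\in\V'\}$ is a Banach space with the norm $\|\nabla z\|_2+\|\partial_ez\|_{-1}$. Its elements satisfy $\langle\partial_ez,z\rangle=0$ and
\begin{equation}\label{eq:L4}
\|z\|_4\le c\big(\|\partial_ez\|_{-1}^{1/4}\|\nabla z\|_2^{3/4}+\|\nabla z\|_2\big).
\end{equation}
{\rm(b)} Let $v\in\V$ solve \eqref{eq:steady} with $\tau_v\ne0$, and let $e=\tau_v/|\tau_v|$. Then $v\in\X_e\cap L^3$, $\nabla v\in L^{3/2}$, $\partial_ev\in L^{6/5}$, and
\begin{equation}\label{eq:energy}
\|\nabla v\|_2^2=\lambda^2e_1\cdot\tau_v .
\end{equation}
\end{lemma}

A fall with $\lambda\ne0$ has $v\ne0$, hence $e_1\cdot\tau_v>0$, while $\lambda=0$ forces $v=0$. So every fall satisfies \eqref{eq:energy}.

Suppose $y\in\V$, $\tau_y\parallel e$, $z\in\X_e$, and either $y\in L^4$ or $z\in L^3$. Integration by parts gives
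\begin{equation}\label{eq:parts}
b(y,z,\varphi)=-\int_\Omega(y\cdot\nabla\varphi)\cdot z-(\tau_y\cdot e)\langle\partial_ez,\varphi\rangle+\beta(y,z,\varphi),
\end{equation}
where the trilinear form $\beta$ depends only on the restrictions of its arguments to $B$. This formula extends $b(y,z,\cdot)$ to $\V$. With $\|z\|_*=\|z\|_{\X_e}+\|z\|_3$, it yields
\begin{equation}\label{eq:star}
\|b(y,z,\cdot)\|_{-1}\le c\|\nabla y\|_2\|z\|_*\qquad(\tau_y\parallel e).
\end{equation}

The weak form of \eqref{eq:NS} is
\begin{equation}\label{eq:weak}
\zeta\frac{d}{ds}(u-\overline u,\varphi)_\varrho+a(u,\varphi)+b(u,u,\varphi)=\lambda^2e_1\cdot\tau_\varphi .
\end{equation}

\begin{definition}\label{def:leray}
A triple $(\lambda,\zeta,u)$ with $\zeta>0$ is a \emph{Leray solution} if:
\begin{itemize}
\item[(i)] $u\in L^2(\T;\V)$, $u-\overline u\in L^\infty(\T;L^2)$, and \eqref{eq:weak} holds in distributions on $\T$ for all $\varphi\in\W$;
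\item[(ii)] $\int_\T\|\nabla u\|_2^2\le\lambda^2\int_\T e_1\cdot\tau_u$;
\item[(iii)] $u\in W^{1,2}_{\rm loc}(G;\V)$ and $\partial_su\in L^\infty_{\rm loc}(G;L^2)$ for an open set $G\subset\T$ of full measure.
\end{itemize}
It is \emph{strong} if one can take $G=\T$.
\end{definition}

By local regularity for the Stokes system, a strong solution satisfies \eqref{eq:NS} almost everywhere, the condition at infinity being understood as $u\in L^6$.

By the Peter--Weyl theorem there are finite-dimensional $O(3)$-invariant spaces $V_1\subset V_2\subset\cdots$ with union dense in $\W$. We may assume that $u\mapsto\tau_u$ maps $V_1$ onto $\R^3$, and we put $V_\infty=\W$. An \emph{$n$-fall}, or an \emph{$n$-solution}, is a solution of \eqref{eq:steady}, or of \eqref{eq:weak}, with values and test functions in $V_n$, $n<\infty$. These satisfy \eqref{eq:energy}, or (ii) with equality, respectively.

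\section{On the Set of Steady Falls}

We begin with a compactness property.

\begin{lemma}\label{lem:compact}
Let $(\lambda_j,v_j)$ be falls, or $n_j$-falls with $n_j\to\infty$, and let $\lambda_j$ be bounded. Then a subsequence converges strongly in $\R\times\V$ to a fall. For every $\lambda$ there is an $O(2)$-invariant fall.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, $\|\nabla v_j\|_2\le c\lambda_j^2$. A subsequence converges weakly in $\V$ and strongly in $L^2_{\rm loc}$. By \eqref{eq:b}, it suffices to pass to the limit in $b$ for bounded, compactly supported $\varphi$, so the limit is a fall. It satisfies \eqref{eq:energy}; hence the norms converge and the convergence is strong. Finally, since $b(v,v,v)=0$ on $V_n$, Brouwer's theorem gives an $n$-fall in $V_n^{O(2)}$ for each $n$.
\end{proof}

\begin{definition}\label{def:nondeg}
A $K$-invariant fall $(\lambda,v)$, $\lambda>0$, is \emph{nondegenerate} if $y=0$ is the only field $y\in\V^K$ with $\tau_y\parallel\tau_v$ such that, for some horizontal vector $f$,
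\begin{equation}\label{eq:nondeg}
\ell_v(y,\varphi)=f\cdot\tau_\varphi\qquad\text{for all }\varphi\in\W.
\end{equation}
\end{definition}

Put $e=\tau_v/|\tau_v|$. By \eqref{eq:star} and $v\in L^3$, every such $y$ lies in $\X_e$. The vector $f$ is $K$-invariant. If $K$ fixes no non-zero horizontal vector, then $f=0$, and nondegeneracy is $(\mathcal H1)$ restricted to $K$-invariant fields.

In general, $f$ accounts for changes in the direction of fall. We describe these by keeping $e$ fixed and tilting gravity. Let $\Xi$ be the space of $K$-invariant vectors orthogonal to $e$. For $\xi\in\Xi$, set $A_\xi x=(e\cdot x)\xi-(\xi\cdot x)e$ and $Q_\xi=\exp A_\xi$, a rotation that commutes with $K$. Then
\begin{equation}\label{eq:chart}
(z,\xi)\mapsto Q_\xi\cdot z,\qquad z\in\V^K,\quad\tau_z\parallel e,\quad\xi\in\Xi,
\end{equation}
is a homeomorphism from a neighborhood of $(v,0)$ onto a neighborhood of $v$ in $\V^K$. Indeed, $\xi$ is recovered from the direction $Q_\xi e$ of the translational velocity. For $z\in\X_e^K$ with $\tau_z\parallel e$, define $\Phi(z,\xi,\lambda)\in(\V')^K$ by
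\[
\langle\Phi(z,\xi,\lambda),\varphi\rangle=a(z,\varphi)+b(z,z,\varphi)-\lambda^2Q_{-\xi}e_1\cdot\tau_\varphi .
\]
By \eqref{eq:L4} and \eqref{eq:parts}, $\Phi$ is analytic.

\begin{lemma}\label{lem:branch}
Let $(\lambda_0,v)$ be a $K$-invariant fall, $\lambda_0>0$. The map \eqref{eq:chart} takes the zeros of $\Phi$ near $(v,0,\lambda_0)$ homeomorphically onto the falls near $(\lambda_0,v)$ in $\R\times\V^K$. The derivative $D_{(z,\xi)}\Phi(v,0,\lambda_0)$ is Fredholm of index $0$, and it is invertible if and only if the fall is nondegenerate. In that case the nearby falls form a single curve $v(\lambda)=Q_{\xi(\lambda)}\cdot z(\lambda)$, with $z$ and $\xi$ analytic.
\end{lemma}

\begin{proof}
Zeros of $\Phi$ near $(v,0,\lambda_0)$ give falls, by Lemma \ref{lem:known}(b). Conversely, let the falls $(\lambda_j,Q_{\xi_j}\cdot z_j)$ tend to $(\lambda_0,v)$. Then $z_j\in\X_e$, $\Phi(z_j,\xi_j,\lambda_j)=0$, and $z_j\to v$ in $\V$. By \eqref{eq:parts} and \eqref{eq:L4},
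\[
\|\partial_ez_j\|_{-1}\le C(1+\|z_j\|_4^2)\le C(1+\|\partial_ez_j\|_{-1}^{1/2}).
\]
So $z_j$ is bounded in $\X_e$, and it converges in $L^4$ by \eqref{eq:L4}. The equation then gives convergence in $\X_e$.

The derivative sends $(y,\xi)$ to the functional $\ell_v(y,\varphi)+\lambda_0^2A_\xi e_1\cdot\tau_\varphi$. The Oseen operator $y\mapsto a(y,\cdot)-|\tau_v|\partial_ey$ maps the whole of $\X_e^K$ isomorphically onto $(\V')^K$. It is injective because $\langle\partial_ey,y\rangle=0$, and surjective by the Galerkin method. By \eqref{eq:parts}, the remaining terms have finite rank or involve $y$ only through $y\otimes v\in L^2$. They are compact, because $v\in L^4$ and $\X_e$ embeds continuously in $L^4$ and compactly in $L^4_{\rm loc}$. The constraint $\tau_y\parallel e$ lowers the index by $\dim\Xi$, and the variable $\xi$ restores it.

Finally, $A_\xi e_1$ is horizontal, and $A_\xi e_1\cdot\xi=(e\cdot e_1)|\xi|^2$ with $e\cdot e_1>0$. So $\xi\mapsto A_\xi e_1$ is a bijection onto the $K$-invariant horizontal vectors, and injectivity of the derivative is equivalent to nondegeneracy. The last assertion follows from the analytic implicit function theorem.
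\end{proof}

\begin{remark}\label{rem:index}
For $K=\{I\}$, the derivative with respect to $z$ alone is the operator $\mathscr L_1$ of \cite{G}. The count above shows that its index is $-2$, rather than $0$ as stated in \cite[Theorem 4.2]{G}: two components of the velocity are frozen, while the whole balance of forces is kept. The discrepancy disappears in classes with $\Xi=\{0\}$, such as the axisymmetric one. For oblique falls the unknown $\xi$ is needed.
\end{remark}

We next show that a nondegenerate fall is detected by the approximations. Define $F_n(\cdot,\lambda):V_n^K\to V_n^K$ by
\[
a(F_n(u,\lambda),\varphi)=a(u,\varphi)+b(u,u,\varphi)-\lambda^2e_1\cdot\tau_\varphi,\qquad\varphi\in V_n .
\]

\begin{lemma}\label{lem:degree}
Let $(\lambda,v)$ be nondegenerate, and let $O$ be a small ball of $\V^K$ centered at $v$. Then $\epsilon_n(v):=\deg(F_n(\cdot,\lambda),O\cap V_n^K)=\pm1$ for all large $n$. If two falls are joined by an arc of nondegenerate falls, their numbers $\epsilon_n$ agree for all large $n$.
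\end{lemma}

\begin{proof}
We first construct $v_n\in V_n^K$ with $\tau_{v_n}=\tau_v$ and $\|v_n-v\|_*\to0$. Let $h_R$ be the convolution of $v$ with a mollifier of width $R$, so that $\|v-h_R\|_2\le cR\|\nabla v\|_2$. As $R\to\infty$, Lemma \ref{lem:known}(b) gives
\[
\|h_R\|_3+\|\nabla h_R\|_2+\|\partial_eh_R\|_{6/5}\to0,
\]
and $h_R\to0$ uniformly with all derivatives. Cutting off a local vector potential of $h_R$, we obtain solenoidal fields $k_R$, supported in $2B$, equal to $h_R$ in $B$, and tending to $0$ in $C^1$. Then $v-h_R+k_R$ belongs to $\W$ and tends to $v$ in $\|\cdot\|_*$. Since $\|\cdot\|_*\le c\|\cdot\|_\W$ on $\W$, the approximations can be taken in $V_n$. We average them over $K$ and correct $\tau$ by small elements of $V_1^K$. By \eqref{eq:star}, $r_n:=\Phi(v_n,0,\lambda)\to0$ in $\V'$.

By Lemmas \ref{lem:compact} and \ref{lem:branch}, the zeros of $F_n(\cdot,\lambda)$ in $\overline O$ converge to $v$. We may therefore compute the degree in the coordinates \eqref{eq:chart}, which preserve $V_n^K$. We write $z=v_n+y$ and work on the ball $\|\nabla y\|_2^2+|\xi|^2<\delta^2$, with $\delta$ small and fixed. We have
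\[
a(Q_{-\xi}\cdot F_n(Q_\xi\cdot z,\lambda),\varphi)=\langle\Phi(z,\xi,\lambda),\varphi\rangle,
\]
and the factor $Q_{-\xi}$ is homotopic to the identity. Up to sign, the degree is thus that of the member $t=1$ of the family of functionals on $V_n$
\[
\ell_{v_n}(y,\varphi)+\lambda^2A_\xi e_1\cdot\tau_\varphi
+t\big[\langle r_n,\varphi\rangle+b(y,y,\varphi)-\lambda^2(Q_{-\xi}-I+A_\xi)e_1\cdot\tau_\varphi\big],\quad 0\le t\le1 .
\]
The member $t=0$ is linear in $(y,\xi)$. It therefore suffices to exclude zeros on the boundary of the ball, for all small $\delta$ and all $n\ge n(\delta)$.

Otherwise there are zeros $\delta_j(y_j,\xi_j)$ with $\delta_j\to0$, $n_j\to\infty$, $\|r_{n_j}\|_{-1}\le\delta_j^2$, and $\|\nabla y_j\|_2^2+|\xi_j|^2=1$. Every weak limit of $(y_j,\xi_j)$ solves \eqref{eq:nondeg} with $f=-\lambda^2A_\xi e_1$, and hence vanishes. Testing with $y_j$ and using \eqref{eq:star}, we find
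\[
\|\nabla y_j\|_2^2=-b(y_j,v,y_j)+o(1)
=-\int_\Omega(y_j\cdot\nabla v)\cdot y_j+(\tau_{y_j}\cdot e)\int_\Omega\partial_ev\cdot y_j+o(1).
\]
The right side tends to $0$, because $y_j\rightharpoonup0$ in $L^6$, $y_j\otimes y_j\rightharpoonup0$ in $L^3$, $\partial_ev\in L^{6/5}$ and $\nabla v\in L^{3/2}$. This contradicts the normalization.

For $\lambda'$ near $\lambda$, homotopy and excision give $\epsilon_n(v(\lambda'))=\epsilon_n(v)$ for all large $n$. The last assertion follows by connectedness.
\end{proof}

We close the section by continuing the vertical falls to all Galilei numbers, with the method of Dancer \cite{Da,BT}.

\begin{theorem}\label{thm:principal}
There is a continuous curve of $O(2)$-invariant falls along which $\lambda$ runs from $0$ to $\infty$, not necessarily monotonically. All but countably many of its members are nondegenerate for every $K$. We call it the \emph{principal branch}.
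\end{theorem}

\begin{proof}
Let $\mathcal N$ be the set of $O(2)$-invariant falls that are nondegenerate for $K=\{I\}$, and hence for every $K$. We first prove that, for small $\gamma:=\lambda^2>0$, the invariant fall is unique and belongs to $\mathcal N$.

As $\gamma\to0$, $v/\gamma$ converges weakly to the solution $v_0\ne0$ of $a(v_0,\varphi)=e_1\cdot\tau_\varphi$. The convergence is strong by \eqref{eq:energy}, and $\tau_v\cdot e_1$ is comparable to $\gamma$. By \eqref{eq:L4} and \eqref{eq:parts}, $D:=\|\partial_1v\|_{-1}$ satisfies $D\le o(1)+c(\gamma D)^{1/2}$. Hence $D\to0$ and $\|v\|_4\le c\gamma^{3/4}$.

Non-uniqueness or degeneracy would give invariant falls $v,v'$, possibly equal, and $y\in\X_{e_1}$ with
\[
a(y,\varphi)+b(v',y,\varphi)+b(y,v,\varphi)=f\cdot\tau_\varphi,\qquad
\|\nabla y\|_2=1,\quad\tau_y\parallel e_1,\quad f\perp e_1 .
\]
By \eqref{eq:b}, $f$ is bounded. Thus $H:=\|\partial_1y\|_{-1}$ satisfies $\gamma H\le c+c\gamma^{3/4}H^{1/4}$, so that $\gamma H\le c$ and $\|y\|_4\le c\gamma^{-1/4}$. Taking $\varphi=y$ and using \eqref{eq:parts}, we get $1\le c(\gamma^{1/2}+D)$, which is false for small $\gamma$.

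Near any invariant fall with $\lambda>0$, Lemma \ref{lem:branch} and the Lyapunov--Schmidt reduction identify the invariant falls with a finite-dimensional real-analytic set. Those outside $\mathcal N$ are the zeros in it of an analytic determinant, since the derivatives of $\Phi$ for $K=\{I\}$ form an analytic family of index $0$. So $\mathcal N$ is locally a semianalytic curve.

Near each point of its closure, such a curve consists of finitely many half-branches. Each is the positive half of an injective analytic Puiseux parametrization. By the identity theorem, the negative half also lies in $\mathcal N$. Consequently, in $\lambda>0$, $\overline{\mathcal N}$ is a locally finite graph whose half-edges are paired at every vertex, and all its points outside $\mathcal N$ are vertices.

Start on the unique edge issuing from $\lambda=0$, and follow the pairing. The path can always be continued and never repeats an edge. By uniqueness it cannot return to small $\lambda$. By Lemma \ref{lem:compact} and local finiteness, $\lambda\to\infty$ along it.
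\end{proof}

\section{On the Imaginary Eigenvalues of the Linearization}

In spectral questions $\W$ and $V_n$ are complexified. The $k$-th Fourier coefficient of a field in the class \eqref{eq:class} has the symmetry of
\[
\W_k=\{w\in\W:g\cdot w=e^{\ii k\theta(g)}w\text{ for all }g\in K\}.
\]
We put $V_{n,k}=V_n\cap\W_k$; by averaging over $K$, the union of these spaces is dense in $\W_k$. For $v\in\V^K$ and $\nu\in\mathbb C$, set
\[
L(v,\nu)[w,\varphi]=\nu(w,\varphi)_\varrho+\ell_v(w,\varphi).
\]
We call $\nu$ an \emph{eigenvalue of $v$ in $\W_k$} if $L(v,\nu)[w,\cdot]=0$ for some $0\ne w\in\W_k$. Then $e^{\nu t}w$ solves the linearized equations. A form is called coercive if its modulus at $[w,w]$ is at least $c\|w\|_\W^2$.

\begin{lemma}\label{lem:spec}
{\rm(a)} For real $\eta\ne0$, $L(v,\ii\eta)$ is the sum of a coercive form and a compact one.

{\rm(b)} If $\|\nabla v\|_2\le M$ and $|\eta|\ge\eta_0(M,\varrho)$, then
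$|L(v,\ii\eta)[w,w]|\ge\frac12(\|\nabla w\|_2^2+|\eta|\,|w|_\varrho^2)$.

{\rm(c)} Let $v_j\to v$ in $\V$, $\eta_j\to\eta\ne0$, and $n_j\to\infty$, the value $n_j=\infty$ being allowed. Let $w_j\in V_{n_j}$ be bounded in $\W$, and suppose that the norm of $L(v_j,\ii\eta_j)[w_j,\cdot]$ on $V_{n_j}$ tends to $0$. Then a subsequence converges strongly in $\W$ to a solution of $L(v,\ii\eta)[w,\cdot]=0$.
\end{lemma}

\begin{proof}
Let $L^0=\ii\eta(\cdot,\cdot)_\varrho+a+b(v,\cdot,\cdot)$. Then $\operatorname{Re}L^0[w,w]=\|\nabla w\|_2^2$. By \eqref{eq:b} and Young's inequality,
\[
|\operatorname{Im}L^0[w,w]|\ge\tfrac12|\eta|\,|w|_\varrho^2-C\|\nabla w\|_2^2 .
\]
So $L^0$ is coercive. The map $w\mapsto b(w,v,\cdot)$ is compact from $\W$ to $\W'$: approximate $\nabla v$ in $L^2$ by bounded tensors with compact support, and use Rellich's theorem. This proves (a).

For (b), the first two terms of $L^0[w,w]$ have a sum of modulus at least $2^{-1/2}(\|\nabla w\|_2^2+|\eta|\,|w|_\varrho^2)$. Both terms containing $b$ are bounded by $\varepsilon\|\nabla w\|_2^2+C_\varepsilon|w|_\varrho^2$.

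In (c), a weak limit $w$ solves the limit equation. Choose $\varphi_j\in V_{n_j}$ converging to $w$. Then $w_j-\varphi_j\rightharpoonup0$ and $L(v,\ii\eta)[w_j-\varphi_j,w_j-\varphi_j]\to0$. By (a), $w_j-\varphi_j\to0$.
\end{proof}

By (a), (b) and the analytic Fredholm theorem \cite[Chapter XI]{GGK}, the non-zero imaginary eigenvalues are isolated and of finite algebraic multiplicity; compare \cite[Theorem 5.1]{G}.

We need a reduction that is uniform in $n$. Fix $k$, $v_0\in\V^K$ and $\eta>0$. By (a), for large $m$ the form $L(v_0,\ii\eta)$ is coercive on the orthogonal complement of $V_{m,k}$ in $\W_k$. This persists for nearby values of $(v,\nu,\varrho)$. Eliminating the complementary component by the Lax--Milgram lemma leaves a square matrix on $V_{m,k}$. Its determinant $d_k(v,\nu)$ is analytic in $(v,\nu,\varrho)$. The zeros of $d_k(v,\cdot)$ are the eigenvalues in $\W_k$, and their orders are the algebraic multiplicities.

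The same elimination in $V_{n,k}$, $n\ge m$, gives
\begin{equation}\label{eq:schur}
\det L(v,\nu)|_{V_{n,k}}=c_{n,k}(v,\nu)\,d_{n,k}(v,\nu),
\end{equation}
where $c_{n,k}\ne0$ is the determinant of the coercive block. By C\'ea's lemma,
\begin{equation}\label{eq:dconv}
d_{n,k}(v_n,\nu_n)\to d_k(v,\nu)\quad\text{whenever }(v_n,\nu_n)\to(v,\nu)\text{ in }\V^K\times\mathbb C .
\end{equation}

\begin{definition}
A triple $p=(\lambda,\zeta,v)$, $\zeta>0$, is a \emph{Hopf point} if $(\lambda,v)$ is a $K$-invariant fall and $\ii k\zeta$ is an eigenvalue of $v$ in $\W_k$ for some $k\ge1$. It is \emph{regular} if the fall is nondegenerate and $p$ is isolated among Hopf points. Using $n$-falls and the forms restricted to $V_{n,k}$, we define \emph{$n$-Hopf points} in the same way.
\end{definition}

By Lemmas \ref{lem:compact} and \ref{lem:spec}, the Hopf points with $|\lambda|\le\Lambda$ and $\zeta\ge1/\Lambda$ form a compact subset of $\R^2\times\V$. There are none with $\lambda=0$.

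Let $p=(\lambda_c,\zeta_c,v_c)$ be regular, and let $v(\lambda)$ be the branch of Lemma \ref{lem:branch}. Take a small disc centered at $\ii k\zeta_c$. Let $m_k(\lambda)$ be the number of eigenvalues of $v(\lambda)$ in $\W_k$, with multiplicity, in the open right half of the disc. Near $\lambda_c$ this number is constant on either side. We define the \emph{crossing numbers}
\[
\chi_k(p)=m_k(\lambda_c+)-m_k(\lambda_c-).
\]
They vanish for large $k$.

\begin{lemma}\label{lem:wind}
On a small rectangle $D$ centered at $(\lambda_c,\zeta_c)$, the map $(\lambda,\zeta)\mapsto d_k(v(\lambda),\ii k\zeta)$ has degree $-\chi_k(p)$.
\end{lemma}

\begin{proof}
Consider $d_k(v(\lambda),r+\ii k\zeta)$ on $\overline D\times[0,r_0]$, with $r_0$ small. If $D$ is thin in the direction of $\lambda$, the zeros on the boundary of this box lie in the interior of the face $r=0$ or of the two faces $\lambda=\text{const}$. The degrees on these faces, oriented outward, add up to zero. On the last two they are given, up to orientation, by $m_k(\lambda_c\pm)$. The sign is fixed by the example $d_k=\nu-\ii k\zeta_c-(\lambda-\lambda_c)$.
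\end{proof}

\section{On the Approximating Time-Periodic Problems}

The following is a time-weighted form of the estimate of Kiselev and Ladyzhenskaya \cite{KL}. It holds for any choice of Galerkin spaces.

\begin{lemma}\label{lem:local}
Let $u$ be an $n$-solution, regarded as a function of $t=s/\zeta$, with $|\lambda|\le\Lambda$ and $\|\nabla u(0)\|_2\le M$. There are $t_0,C>0$, depending only on $\Lambda,M,\varrho$, such that
\[
\sup_{0\le t\le t_0}\big(\|\nabla u\|_2^2+t\|u_t\|_2^2\big)+\int_0^{t_0}t\|\nabla u_t\|_2^2\,dt\le C .
\]
\end{lemma}

\begin{proof}
Let $X=\|\nabla u\|_2^2$, $Y=|u_t|_\varrho^2$, $Z=\|\nabla u_t\|_2^2$. Test the equation and its time derivative with $u_t$. By \eqref{eq:b},
\[
\tfrac12X'+Y\le c(1+X)(Y^{1/2}+Y^{1/4}Z^{1/4}),\qquad
\tfrac12Y'+Z\le c(XZ)^{1/2}(Y^{1/2}+Y^{1/4}Z^{1/4}).
\]
Young's inequality turns these into
\[
X'+\tfrac32Y\le\tfrac12tZ+c(1+t^{-1/2})(1+X)^2,\qquad Y'+Z\le c(1+X)^2Y .
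\]
Hence $\Psi=1+X+tY$ satisfies $\Psi'+\frac12tZ\le c(1+t^{-1/2})\Psi^3$. Since $\Psi(0)\le1+M^2$ and $t^{-1/2}$ is integrable at $0$, the claim follows.
\end{proof}

Let $\mathcal Y$ be the space of fields in $L^2(\T\times\R^3;e^{-|x|}\,ds\,dx)$ that satisfy \eqref{eq:class}, and put
\[
\Par=\R\times(0,\infty)\times\mathcal Y,\qquad
\Par_\Lambda=\{(\lambda,\zeta,u)\in\Par:|\lambda|\le\Lambda,\ \zeta\ge1/\Lambda\}.
\]
Let $\Sol_n\subset\Par$ consist of the non-steady $n$-solutions and the $n$-Hopf points. Let $\Sol$ consist of the Hopf points and of all limits in $\Par$ of sequences $q_j\in\Sol_{n_j}$ with $n_j\to\infty$. The set $\Sol$ is closed.

\begin{proposition}\label{prop:S}
{\rm(a)} For every $\Lambda$, $\bigcup_n\Sol_n\cap\Par_\Lambda$ is relatively compact and $\Sol\cap\Par_\Lambda$ is compact.

{\rm(b)} Every element of $\Sol$ is a Leray solution.

{\rm(c)} Every steady element of $\Sol$ is a Hopf point. In particular, $\lambda\ne0$ on $\Sol$.

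{\rm(d)} The elements of $\Sol$ near a Hopf point $(\lambda,\zeta,v)$ are strong. If non-steady elements $(\lambda_j,\zeta_j,u_j)$ of $\Sol$ converge to it, then $u_j\to v$ in $C(\T;\V)$. Moreover, a subsequence of $\partial_su_j/\|\partial_su_j\|_{L^2(\T;\W)}$ converges in $L^2(\T;\W)$ to a field $w$ with $\overline w=0$ and $L(v,\ii k\zeta)[w_k,\cdot]=0$ for all $k$.
\end{proposition}

\begin{proof}
\emph{Step 1: energy bounds.} For an $n$-solution in $\Par_\Lambda$, the energy equality gives
\begin{equation}\label{eq:apriori}
\int_\T\|\nabla u\|_2^2\le c\Lambda^4 .
\end{equation}
Test the $k$-th Fourier coefficient of \eqref{eq:weak}, $k\ne0$, with $u_k$, and take imaginary parts. By \eqref{eq:b} and \eqref{eq:apriori}, $|k|\,\|u_k\|_2^2\le C(\|u_k\|_2+\|\nabla u_k\|_2)$. Thus $\|u_k\|_2^2\le C(k^{-2}+|k|^{-1}\|\nabla u_k\|_2)$, and
\begin{equation}\label{eq:tail}
\sum_{|k|\ge m}\|u_k\|_2^2\le Cm^{-1/2},\qquad m\ge1 .
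\end{equation}
Since $\V$ embeds compactly in $L^2(e^{-|x|}dx)$, these solutions are relatively compact in $\mathcal Y$. Furthermore, $\tilde u=u-\overline u$ is bounded in $L^2(\T;\W)$, and
\[
\frac\zeta2\frac d{ds}|\tilde u|_\varrho^2=\lambda^2e_1\cdot\tau_{\tilde u}-a(u,\tilde u)-b(u,\overline u,\tilde u)
\]
is bounded in $L^1(\T)$. So $\tilde u$ is bounded in $L^\infty(\T;L^2)$.

\emph{Step 2: the frequency is bounded above.} For $n$-Hopf points this follows from Lemma \ref{lem:spec}(b). Let $u$ be a non-steady $n$-solution in $\Par_\Lambda$ with large $\zeta$. By \eqref{eq:apriori}, $\|\nabla u\|_2\le c\Lambda^2$ at some time. As the period is short, Lemma \ref{lem:local} bounds $\|\nabla u\|_2$ at all times.

The field $w=\partial_su\ne0$ has mean zero and solves $\zeta(\partial_sw,\varphi)_\varrho+a(w,\varphi)=h(\varphi)$. By \eqref{eq:b},
\[
|h(\varphi)|\le C\zeta^{-1/4}\|\nabla w\|_2[\varphi],\qquad [\varphi]^2:=\|\nabla\varphi\|_2^2+\zeta|\varphi|_\varrho^2 .
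\]
For each $k\ne0$ we have $[w_k]^2\le\sqrt2\,|h_k(w_k)|$. Parseval's identity gives $\int_\T[w]^2\le C\zeta^{-1/2}\int_\T[w]^2$, so $\zeta\le C$. Together with Step 1 and the compactness of the set of Hopf points, this proves (a).

\emph{Step 3: proof of {\rm(b)}.} Let $n_j$-solutions $u_j$ converge to $u$. The convergence is weak in $L^2(\T;\V)$ and strong in $L^2(\T;L^2_{\rm loc})$; in particular, $\tau_{u_j}$ converges in $L^2(\T)$. As in Lemma \ref{lem:compact}, we obtain (i) and (ii) of Definition \ref{def:leray}.

By Fatou's lemma, $\liminf\|\nabla u_j(s_0)\|_2<\infty$ for almost every $s_0$. For such $s_0$, Lemma \ref{lem:local} gives the regularity in (iii) on an open interval with left endpoint $s_0$. The union of these intervals contains all but countably many such $s_0$, which proves (iii).

\emph{Step 4: regularity near steady points.} Let $(\lambda_j,\zeta_j,u_j)\in\Sol_{n_j}$, $n_j\to\infty$, converge to $q=(\lambda,\zeta,v)$ with $v$ steady. By (b), $(\lambda,v)$ is a fall. By \eqref{eq:energy},
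\begin{equation}\label{eq:strongconv}
\limsup\int_\T\|\nabla u_j\|_2^2\le2\pi\lambda^2e_1\cdot\tau_v=2\pi\|\nabla v\|_2^2 .
\end{equation}
Hence $u_j\to v$ strongly in $L^2(\T;\V)$, and the measure of the set where $\|\nabla u_j\|_2>M:=\|\nabla v\|_2+1$ tends to zero. Let $t_0$ be given by Lemma \ref{lem:local}. For large $j$, every $t$-interval of length $t_0/4$ contains a time at which $\|\nabla u_j\|_2\le M$. Applying the lemma from such times, we obtain
\begin{equation}\label{eq:strong}
\|u_j\|_{W^{1,2}(\T;\V)}+\|\partial_su_j\|_{L^\infty(\T;L^2)}\le C .
\end{equation}
As the sequence was arbitrary, such a bound holds uniformly on $\Sol_n$, for large $n$, in some neighborhood of $q$. By lower semicontinuity it holds on $\Sol$ near $q$. The elements of $\Sol$ near $q$ are therefore strong.

\emph{Step 5: linearization.} If the members of the sequence in Step 4 are $n_j$-Hopf points, then $q$ is a Hopf point by Lemmas \ref{lem:compact} and \ref{lem:spec}(b),(c).

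Suppose instead that they are non-steady. We now also allow elements of $\Sol$, for which we put $n_j=\infty$. In both cases \eqref{eq:strongconv} and \eqref{eq:strong} hold for large $j$, so $u_j\to v$ in $C(\T;\V)$ by interpolation. Let $w^j$ be $\partial_su_j$, normalized in $L^2(\T;\W)$. Differentiating \eqref{eq:weak}, we get
\[
L(v,\ii k\zeta_j)[w^j_k,\varphi]=h^j_k(\varphi)\quad(\varphi\in V_{n_j}),\qquad
h^j=-b(u_j-v,w^j,\cdot)-b(w^j,u_j-v,\cdot).
\]
By \eqref{eq:b}, $h^j\to0$ in $L^2(\T;\W')$. By Lemma \ref{lem:spec}(b), $\sum_{|k|>k_0}\|w^j_k\|_\W^2\to0$ for some fixed $k_0$. We have $w^j_0=0$, and Lemma \ref{lem:spec}(c) applies to each of the remaining modes. So a subsequence of $w^j$ converges strongly to a field $w$ as in (d). Since $w\ne0$ and $w_k\in\W_k$, the point $q$ is a Hopf point.

Finally, $\lambda=0$ would force $u=0$ by the energy inequality, and this is not a Hopf point.
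\end{proof}

\section{Sufficient Conditions for Global Bifurcation}

We can now prove the first main result.

\begin{theorem}\label{thm:main}
Let $p_c=(\lambda_c,\zeta_c,v_c)$ be a regular Hopf point with $\chi_k(p_c)\ne0$ for some $k\ge1$. Let $\mathscr C$ be the connected component of $\Sol$ containing $p_c$. Then $\mathscr C$ consists of Leray solutions with $\lambda>0$, all of them non-steady except for Hopf points, and the following properties hold.
\begin{itemize}
\item[\rm(a)] {\rm Existence.} $\mathscr C$ contains non-steady strong solutions $(\lambda_j,\zeta_j,u_j)$ with $(\lambda_j,\zeta_j)\to(\lambda_c,\zeta_c)$ and $u_j\to v_c$ in $C(\T;\V)$.
\item[\rm(b)] {\rm Global alternative.} Either $\lambda$ is unbounded on $\mathscr C$, or the period $2\pi/\zeta$ is unbounded on $\mathscr C$, or $\mathscr C$ is compact and contains another Hopf point.
\item[\rm(c)] {\rm Balance.} Suppose $\mathscr C$ is compact and all its Hopf points are regular. Then they are finite in number, say $p_1,\dots,p_r$, and there are signs $\epsilon_i=\pm1$ such that
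\begin{equation}\label{eq:balance}
\sum_{i=1}^r\epsilon_i\,\chi_k(p_i)=0\qquad\text{for every }k\ge1 .
\end{equation}
Here $\epsilon_i=\epsilon_j$ if the corresponding falls coincide or are joined by an arc of nondegenerate falls.
\end{itemize}
\end{theorem}

\begin{proof}
The opening assertion follows from Proposition \ref{prop:S}. It suffices to prove (c). Indeed, if $\lambda$ and $1/\zeta$ are bounded on $\mathscr C$, then $\mathscr C$ is compact, and \eqref{eq:balance} prevents $p_c$ from being its only Hopf point. This gives (b). In particular $\mathscr C\ne\{p_c\}$, so $p_c$ is a limit of other points of $\mathscr C$. These are non-steady, since $p_c$ is an isolated Hopf point, and Proposition \ref{prop:S}(d) gives (a).

Assume the hypotheses of (c). The Hopf points $p_i=(\lambda_i,\zeta_i,v_i)$ of $\mathscr C$ form a compact discrete set, hence a finite one. Choose $k_0$ such that $\chi_k(p_i)=0$ for all $i$ and all $k>k_0$.

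\emph{Step 1: an isolating neighborhood.} The space $\Sol$ is locally compact, and the remaining Hopf points form a closed set disjoint from $\mathscr C$. A compact component of a locally compact metric space has a basis of compact open neighborhoods. So there is a compact, relatively open set $\mathscr C'\subset\Sol$ that contains $\mathscr C$ and no further Hopf point. Let $\U$ be an open $\delta$-neighborhood of $\mathscr C'$ in $\Par$, with $\delta$ so small that $\overline\U\cap\Sol=\mathscr C'$ and $\overline\U\subset\Par_\Lambda$ for some $\Lambda$.

Choose small open balls $O_i\subset\V^K$ centered at $v_i$, and then small open rectangles $D_i$ centered at $(\lambda_i,\zeta_i)$, such that:
\begin{itemize}
\item the sets $\overline{D_i}\times\overline{O_i}$ are disjoint and contained in $\U$;
\item on each of them, \eqref{eq:schur} holds at $\nu=\ii k\zeta$ for $k\le k_0$;
\item for $(\lambda,\zeta)\in\overline{D_i}$, the only fall in $\overline{O_i}$ is $v_i(\lambda)$, and it lies in $O_i$.
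\end{itemize}
By Proposition \ref{prop:S} and Lemma \ref{lem:compact}, for all large $n$ we have $\Sol_n\cap\partial\U=\emptyset$, and every $n$-Hopf point in $\overline\U$ lies in one of the sets $U_{i,n}=D_i\times(O_i\cap V_n^K)$.

\emph{Step 2: the local degrees.} We claim that, for $k\le k_0$ and all large $n$,
\begin{equation}\label{eq:localdeg}
\deg\Big(\big(F_n(v,\lambda),\ \det L(v,\ii k\zeta)|_{V_{n,k}}\big),\,U_{i,n}\Big)=-\epsilon_n(v_i)\,\chi_k(p_i).
\end{equation}
The factor $c_{n,k}$ in \eqref{eq:schur} does not vanish on the convex set $\overline{U_{i,n}}$, so it can be deformed to $1$. Next, deform $d_{n,k}(v,\ii k\zeta)$ linearly into $d_k(v_i(\lambda),\ii k\zeta)$. If this homotopy had zeros on $\partial U_{i,n}$ for infinitely many $n$, then Lemma \ref{lem:compact} and \eqref{eq:dconv} would produce a Hopf point on $\partial(D_i\times O_i)$. There is no such point.

After the deformation, the second component depends only on $(\lambda,\zeta)$ and can vanish only at $(\lambda_i,\zeta_i)$. We may therefore deform $F_n(v,\lambda)$ into $F_n(v,\lambda_i)$. The product formula and Lemmas \ref{lem:degree} and \ref{lem:wind} give \eqref{eq:localdeg}.

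Fix $n$ so large that all the above holds, together with the conclusions of Lemma \ref{lem:degree} for the falls $v_i$. Set $\epsilon_i=\epsilon_n(v_i)$.

\emph{Step 3: truncation in time.} Consider
\[
u=v+2\operatorname{Re}\sum_{k=1}^Nu_ke^{\ii ks},\qquad v\in V_n^K,\quad u_k\in V_{n,k}.
\]
Require the Fourier coefficients of \eqref{eq:weak} of orders $0,\dots,N$ to vanish for $\varphi\in V_n$. This is a system $f_0=0$, $f=0$ as in Section 2, with
\[
x=(\lambda,\zeta,v),\qquad W_k=V_{n,k},\qquad F=F_n,\qquad L_k=L(v,\ii k\zeta)|_{V_{n,k}} .
\]
Let $\Sigma^N\subset\Par$ be the corresponding set $\Sigma$. We show that $\Sigma^N\cap\partial\U=\emptyset$ for large $N$.

Otherwise, take $(\lambda_N,\zeta_N,u^N)$ in this intersection, along a sequence $N\to\infty$. These points are non-steady, since the steady elements of $\Sigma^N$ belong to $\Sol_n$. The proofs of \eqref{eq:apriori} and \eqref{eq:tail} apply to them. So a subsequence converges in $\R^2\times L^2(\T;V_n)$ to an $n$-solution on $\partial\U$. The limit is not in $\Sol_n$. Hence it is a steady point $(\lambda,\zeta,v)$ that is not an $n$-Hopf point.

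For large $N$, the inverses of $L(v,\ii k\zeta_N)|_{V_{n,k}}$ are then bounded by $C/k$ for all $k\ge1$. Differentiate the truncated equation and put $w=\partial_su^N$. As in Step 5 of Proposition \ref{prop:S}, and since all norms on $V_n$ are equivalent,
\[
\|w_k\|_\W\le Ck^{-1}\|u^N-v\|_{L^2(\T;\W)}\|w\|_{L^2(\T;\W)},\qquad1\le k\le N .
\]
Squaring and summing, we get $w=0$ for large $N$, a contradiction.

\emph{Step 4: conclusion.} For large $N\ge k_0$, the set $\Sigma_0=\Sigma^N\cap\U$ is compact and relatively open in $\Sigma^N$. By Step 1, Theorem \ref{thm:finite} applies with $U=\bigcup_iU_{i,n}$. Together with \eqref{eq:localdeg}, it gives \eqref{eq:balance}.
\end{proof}

\begin{remark}
For a vertical fall, $(\mathcal H1)$--$(\mathcal H3)$ imply our hypotheses. By $(\mathcal H1)$, $\mathscr L_1$ is injective, and it has closed range. So $v_c$ is isolated among the vertical falls at $\lambda_c$, and is therefore invariant under the rotations $R_\alpha$ about $e_1$. The eigenfunction of a simple eigenvalue satisfies $R_\alpha\cdot w=e^{\ii m\alpha}w$ for some integer $m$. In the class $K=SO(2)$, $\theta(R_\alpha)=m\alpha$, assumptions $(\mathcal H2)$ and $(\mathcal H3)$ make $p_c$ regular, with $\chi_1=\pm1$. The local uniqueness asserted in \cite{G} does not extend to multiple eigenvalues; see Theorem \ref{thm:paths}(b).
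\end{remark}

\begin{remark}
A fall with neither axial symmetry nor a vertical mirror plane is always degenerate, because its rotated copies contradict the uniqueness in Lemma \ref{lem:branch}. Such falls are not covered by the theorem.
\end{remark}

\section{On the Role of the Density Ratio}

We now let $\varrho$ vary, with the aim of removing the assumption that $p_c$ is regular. Our tool is the matrix that relates a harmonic oscillation of the sphere to the reaction of the liquid. Impedances of this kind are used to compute stability thresholds; see, for example, \cite{SFLL}.

\begin{lemma}\label{lem:imp}
Given $v\in\V$, only countably many $\eta>0$ are such that $\ii\eta$ is an eigenvalue of $v$ for some $\varrho>0$.
\end{lemma}

\begin{proof}
Let $\W^0$ consist of the fields of $\W$ that vanish in $B$. For $\varphi\in\W^0$, the expression $L(v,\ii\eta)[w,\varphi]$ does not involve $\varrho$. By Lemma \ref{lem:spec}(a),(b) and the analytic Fredholm theorem, the restriction of $L(v,\ii\eta)$ to $\W^0$ has a meromorphic inverse in a complex neighborhood of the half-line $\eta>0$.

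Choose $h_1,\dots,h_6\in\W$ whose restrictions to $B$ are orthonormal in $L^2(B)$. If $\eta$ is not a pole, each $\mathbf c\in\mathbb C^6$ determines a unique $w\in\sum c_ih_i+\W^0$ with $L(v,\ii\eta)[w,\cdot]=0$ on $\W^0$. We can write
\[
\big(L(v,\ii\eta)[w,h_i]\big)_{i=1}^6=\ii\eta\,\big(\varrho I-Z(\eta)\big)\mathbf c,
\]
where the matrix $Z$ is meromorphic and independent of $\varrho$. Away from the poles, $\ii\eta$ is an eigenvalue of $v$ at density $\varrho$ if and only if $\varrho$ is an eigenvalue of $Z(\eta)$.

We claim that, for large real $\eta$, all eigenvalues of $Z(\eta)$ have positive imaginary part. Let $Z(\eta)\mathbf c=\kappa\mathbf c$ with $|\mathbf c|=1$. Then $w$ solves the eigenvalue equation with $\kappa$ in place of $\varrho$. Testing with $w$ and taking real parts, we get
\begin{equation}\label{eq:im}
\eta\operatorname{Im}\kappa=\|\nabla w\|_2^2+\operatorname{Re}b(w,v,w).
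\end{equation}
For $w^0=w-\sum c_ih_i$, Lemma \ref{lem:spec}(b) gives
\[
\|\nabla w^0\|_2^2+\eta\|w^0\|_2^2\le C(\eta\|w^0\|_2+\|\nabla w^0\|_2).
\]
Hence $\|w\|_2\le C$, and $|b(w,v,w)|\le C(1+\|\nabla w\|_2^{3/2})$. By \eqref{eq:im}, it suffices to show that $\|\nabla w\|_2\to\infty$ as $\eta\to\infty$, uniformly in $\mathbf c$.

If not, a subsequence converges weakly in $\W$ to a field $w_\infty$ that is non-zero in $B$. Dividing the equation by $\eta$, we see that $w_\infty$ is $L^2$-orthogonal to $\W^0$, and hence irrotational in $\Omega$. Thus $\curl w_\infty=2\omega_{w_\infty}\mathbf 1_B$ in $\R^3$. A curl is solenoidal, so $\omega_{w_\infty}=0$. Then $w_\infty$ is harmonic and square integrable in $\R^3$, so it vanishes. This contradiction proves the claim.

With a bar now denoting entrywise conjugation, the function
\[
R(\eta)=\det\big(Z(\eta)\otimes I-I\otimes\overline{Z(\overline\eta)}\big)
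\]
is meromorphic near the half-line. For real $\eta$ it equals $\prod_{i,j}(\kappa_i-\overline{\kappa_j})$, where the $\kappa_i$ are the eigenvalues of $Z(\eta)$. By the claim, $R\not\equiv0$. On the other hand, $R(\eta)=0$ whenever $Z(\eta)$ has a real eigenvalue. Every $\eta$ in the statement is therefore a zero of $R$ or one of the poles above, and these are countable.
\end{proof}

\begin{definition}
A Hopf point is \emph{sensitive} if there is some density for which it is not a Hopf point.
\end{definition}

This requirement excludes only neutral modes that are already present when the velocities of the sphere are held fixed. Indeed, suppose that no $\ii k\zeta$ is an eigenvalue of the problem restricted to $\W^0$. Then the densities for which $(\lambda,\zeta,v)$ is a Hopf point are among the eigenvalues of the matrices $Z(k\zeta)$, so they are countable.

Let $\mathscr G:\sigma\mapsto(\lambda(\sigma),v(\sigma))$ be a continuous curve of $K$-invariant falls with $\lambda>0$. Let $\ii\zeta_c$, $\zeta_c>0$, be an eigenvalue of $v(\sigma_c)$ in $\W_1$. Let $\Delta$ be a small disc centered at $\ii\zeta_c$ whose closure contains no other eigenvalue. We say that \emph{stability changes} at $p_c=(\lambda(\sigma_c),\zeta_c,v(\sigma_c))$ if there are $\sigma_j^\pm\to\sigma_c$ such that, in $\W_1$, the falls $v(\sigma_j^+)$ and $v(\sigma_j^-)$ have no imaginary eigenvalue in $\Delta$, and have different numbers of eigenvalues in its right half.

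\begin{theorem}\label{thm:density}
Let $\mathscr G$ be the principal branch, or any continuous curve of $K$-invariant falls with countably many degenerate members. There is a countable set $\mathcal E\subset(0,\infty)$ with the following properties.
\begin{itemize}
\item[\rm(a)] If $\varrho\notin\mathcal E$, every sensitive Hopf point on $\mathscr G$ is regular. If stability changes there, all conclusions of Theorem \ref{thm:main} hold.
\item[\rm(b)] Let $\varrho>0$ be arbitrary, and let stability change at a sensitive Hopf point $p_c=(\lambda_c,\zeta_c,v_c)$ on $\mathscr G$. Then there are densities $\varrho_j\to\varrho$ and corresponding Hopf points $p_j\to p_c$ to which Theorem \ref{thm:main} applies. In particular, there are non-steady strong solutions $(\lambda_j,\zeta_j,u_j)$, for the densities $\varrho_j$, that converge to $p_c$ in $\R^2\times C(\T;\V)$.
\end{itemize}
\end{theorem}

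\begin{proof}
Fix a fall $(\lambda,v)$, an integer $k\geq1$, and one of the countably many $\eta$ of Lemma \ref{lem:imp}. By the analytic Fredholm theorem in the variable $\varrho$, the number $\ii\eta$ is an eigenvalue in $\W_k$ either for all densities or for countably many. Hence the set $\mathcal E(v)$ of densities at which this fall carries a sensitive Hopf point is countable.

Let $\mathcal D$ consist of the degenerate members of $\mathscr G$, together with a countable dense subset of the set of all nondegenerate $K$-invariant falls. Let $\mathcal E$ be the union of the sets $\mathcal E(v)$ over $\mathcal D$.

(a) Let $\varrho\notin\mathcal E$, and let $p_c$ be a sensitive Hopf point on $\mathscr G$. Its fall is not in $\mathcal D$, so it is nondegenerate. At each density the Hopf points form a closed set. Therefore all Hopf points near $p_c$ are sensitive as well.

In the notation of Lemma \ref{lem:branch}, $v(\lambda)$ and $z(\lambda)$ have the same eigenvalues in $\W_k$, because $Q_\xi$ commutes with $K$. So the Hopf points near $p_c$ correspond to the zeros of a real-analytic function,
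\[
(\lambda,\zeta)\mapsto\prod_{k\le k_0}d_k(z(\lambda),\ii k\zeta).
\]
If $p_c$ were not isolated, the curve selection lemma would give a non-constant arc of zeros issuing from it. Along this arc $\lambda$ is not constant, since imaginary eigenvalues are isolated. Thus all falls in an open arc of the branch would carry sensitive Hopf points. One of these falls belongs to $\mathcal D$, which contradicts $\varrho\notin\mathcal E$.

Hence $p_c$ is regular. Near $\sigma_c$ the curve $\mathscr G$ lies on the branch $v(\lambda)$, so a change of stability implies $\chi_1(p_c)\ne0$.

(b) Since $d_1$ is continuous in $\varrho$, we can choose $\varrho_j\notin\mathcal E$, $\varrho_j\to\varrho$, such that the stated properties of $v(\sigma_j^\pm)$ persist at density $\varrho_j$. We work at this density, with $\sigma$ between $\sigma_j^-$ and $\sigma_j^+$. As $j\to\infty$, the eigenvalues of $v(\sigma)$ in $\W_1$ that lie in $\overline\Delta$ tend to $\ii\zeta_c$. The Hopf points given by the imaginary ones therefore tend to $p_c$. For large $j$ they are sensitive, and hence regular by (a).

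Suppose that $\chi_1=0$ at all of them. Then, for each such $\sigma$, the number of eigenvalues in the right half of $\Delta$ is constant on a neighborhood of $(\lambda(\sigma),v(\sigma))$ in the set of falls, with that fall removed if it has an imaginary eigenvalue in $\Delta$. These constants define a locally constant function of $\sigma$. Its values at $\sigma_j^-$ and $\sigma_j^+$ differ, which is impossible.

So $\chi_1(p_j)\ne0$ at one of these Hopf points. The last assertion follows from Theorem \ref{thm:main}(a).
\end{proof}

\section{On the Path of the Sphere along the Bifurcating Branches}

We finally describe the motions that arise from oblique and from vertical falls. Given a local branch $v(\lambda)$ through $v_c=v(\lambda_c)$ and $\zeta_c>0$, consider the following condition on the eigenvalues in the whole of $\W$.
\begin{itemize}
\item[(C)] For $\lambda\ne\lambda_c$ close to $\lambda_c$, there is no imaginary eigenvalue near any $\ii k\zeta_c$, $k\ge1$. The number of eigenvalues near $\ii\zeta_c$ with positive real part differs on the two sides of $\lambda_c$.
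\end{itemize}
Denote by $J_2$ and $J_3$ the reflections $x_2\mapsto-x_2$ and $x_3\mapsto-x_3$.

\begin{theorem}\label{thm:paths}
{\rm(a)} Let $v_c$ be invariant and nondegenerate for $K=\{I,J_3\}$, and assume {\rm(C)}. Then Theorem \ref{thm:main} applies in at least one of the classes $\theta(J_3)=0$ and $\theta(J_3)=\pi$. In the first, the center of the sphere moves in a vertical plane. In the second, $\tau_3(s+\pi)=-\tau_3(s)$.

{\rm(b)} Let $v_c$ be $O(2)$-invariant, and assume $(\mathcal H1)$ and {\rm(C)}. Suppose that the eigenfunctions of $\ii\zeta_c$ involve only the azimuthal wave numbers $\pm1$. Then two continua with the properties of Theorem \ref{thm:main} issue from $p_c$, and they share no non-steady solution:
\begin{itemize}
\item {\rm Spirals.} Here $u(s)=R_s\cdot u(0)$, and the center moves on a circular helix with vertical axis, possibly of radius zero. Every solution on this continuum is strong.
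\item {\rm Zigzags.} Here $\tau_3=0$, $\tau_1(s+\pi)=\tau_1(s)$ and $\tau_2(s+\pi)=-\tau_2(s)$.
\end{itemize}
Suppose further that, in one of these classes, no $\ii k\zeta_c$ with $k\ge2$ is an eigenvalue in $\W_k$, and $\tau_w\ne0$ for every eigenfunction $w\in\W_1$ of $\ii\zeta_c$. Then the horizontal velocity is non-constant on all non-steady solutions of that continuum near $p_c$.
\end{theorem}

\begin{proof}
(a) The spaces $\W_1$ of the two classes are the even and the odd fields under $J_3$, and their direct sum is $\W$. The two numbers $\chi_1$ therefore add up to the non-zero jump in (C). The properties of $\tau$ follow from \eqref{eq:class}.

(b) For spirals take $K=SO(2)$ and $\theta(R_\alpha)=\alpha$. For zigzags take the group generated by $J_2$ and $J_3$, with $\theta(J_2)=\pi$ and $\theta(J_3)=0$. Neither group fixes a non-zero horizontal vector, so $(\mathcal H1)$ gives nondegeneracy. By uniqueness, both local branches coincide with the $O(2)$-invariant one.

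The generalized eigenspaces of the eigenvalues near $\ii\zeta_c$ are sums of copies of the standard two-dimensional representation of $O(2)$. For either class, each copy meets $\W_1$ in a complex line. So $\chi_1$ is one half of the jump in (C), and Theorem \ref{thm:main} applies.

For a spiral, the set of regular times is non-empty and invariant under all shifts, so the solution is strong. If a solution belongs to both classes, then $R_s\cdot u(0)$ is $J_3$-invariant for all $s$. Hence $u(0)$ is invariant under every vertical reflection, and so under $O(2)$. Such a solution is steady.

Under the further assumptions, each limit $w$ in Proposition \ref{prop:S}(d) has the form $2\operatorname{Re}(w_1e^{\ii s})$ with $\tau_{w_1}\ne0$. In both classes $\tau_{w_1}$ is horizontal. The last assertion follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AY} Alexander, J.C., Yorke, J.A., Global bifurcations of periodic orbits. \emph{Amer. J. Math.} {\bf100} (1978) 263--292

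\bibitem{BKMR} Balanov, Z., Krawcewicz, W., Mitra, A., Rachinskii, D., Equivariant global Hopf bifurcation in abstract nonlinear parabolic equations. arXiv:2311.13136 (2023)

\bibitem{BGG} Bonheure, D., Galdi, G.P., Gazzola, F., Flow-induced oscillations via Hopf bifurcation in a fluid-solid interaction problem. arXiv:2406.04198 (2024)

\bibitem{BT} Buffoni, B., Toland, J., \emph{Analytic Theory of Global Bifurcation}. Princeton University Press (2003)

\bibitem{CM} Chow, S.-N., Mallet-Paret, J., The Fuller index and global Hopf bifurcation. \emph{J. Differential Equations} {\bf29} (1978) 66--85

\bibitem{Da} Dancer, E.N., Global structure of the solutions of non-linear real analytic eigenvalue problems. \emph{Proc. London Math. Soc.} {\bf27} (1973) 747--765

\bibitem{Fie} Fiedler, B., \emph{Global Bifurcation of Periodic Solutions with Symmetry}. Lecture Notes in Math. 1309, Springer (1988)

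\bibitem{Gab} Galdi, G.P., \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, second edition. Springer (2011)

\bibitem{GaBif} Galdi, G.P., A time-periodic bifurcation theorem and its application to Navier--Stokes flow past an obstacle. arXiv:1507.07903 (2015)

\bibitem{GaArma} Galdi, G.P., On bifurcating time-periodic flow of a Navier--Stokes liquid past a cylinder. \emph{Arch. Ration. Mech. Anal.} {\bf222} (2016) 285--315

\bibitem{G} Galdi, G.P., On time-periodic bifurcation of a sphere moving under gravity in a Navier--Stokes liquid. arXiv:2102.13134 (2021)

\bibitem{GGK} Gohberg, I., Goldberg, S., Kaashoek, M.A., \emph{Classes of Linear Operators}, Vol. I. Birkh\"auser (1990)

\bibitem{Hi} Hirsch, M.W., \emph{Differential Topology}. Springer (1976)

\bibitem{Ize} Ize, J., Bifurcation theory for Fredholm operators. \emph{Mem. Amer. Math. Soc.}, no. 174 (1976)

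\bibitem{IV} Ize, J., Vignoli, A., \emph{Equivariant Degree Theory}. De Gruyter (2003)

\bibitem{JDB} Jenny, M., Du\v sek, J., Bouchet, G., Instabilities and transition of a sphere falling or ascending freely in a Newtonian fluid. \emph{J. Fluid Mech.} {\bf508} (2004) 201--239

\bibitem{KL} Kiselev, A.A., Ladyzhenskaya, O.A., On the existence and uniqueness of the solution of the nonstationary problem for a viscous incompressible fluid. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} {\bf21} (1957) 655--680

\bibitem{SFLL} Sabino, D., Fabre, D., Leontini, J.S., Lo Jacono, D., Vortex-induced vibration prediction via an impedance criterion. \emph{J. Fluid Mech.} {\bf890} (2020) A4

\end{thebibliography}
\end{document}
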